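\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ub}{\overline{u}}

\begin{document}

\title{\textbf{An elementary proof of global asymptotic stability for the Gurtin--MacCamy model with Ricker births}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma and Magal proved that the positive equilibrium of the Gurtin--MacCamy model with birth function $\alpha xe^{-x}$ is globally asymptotically stable for $1<\alpha\le e^2$. We give a short, self-contained proof under the same hypotheses. A weighted $L^1$ distance to the equilibrium is nonincreasing along every solution. This gives stability, with a global Lipschitz estimate, and shows that every solution converges to an equilibrium. The same weight then rules out the limit zero. The proof needs no eventual positivity, persistence theory, compactness of orbits or complete orbits.
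\end{abstract}

\section{Introduction}

The linear theory of age-structured populations goes back to Sharpe and Lotka \cite{SL}, and density dependence was brought into it by Gurtin and MacCamy \cite{GM}. The book of Webb \cite{Webb} gives a general account. This note concerns the model
\begin{equation}\label{model}
\left\{
\begin{array}{ll}
(\partial_t+\partial_a)u(t,a)=-\mu u(t,a), & t>0,\ a>0,\\[1mm]
u(t,0)=\alpha f\left(\displaystyle\int_0^\infty\beta(a)u(t,a)\dd a\right), & t>0,\\[3mm]
u(0,\cdot)=u_0\in L^1_+(0,\infty),
\end{array}
\right.
\end{equation}
under the hypotheses of Ma and Magal \cite{MM}.

\begin{assumption}\label{ass}
The parameters satisfy $\mu>0$ and $1<\alpha\le e^2$, the nonlinearity is $f(x)=xe^{-x}$, and $\beta\in L^\infty_+(0,\infty)$ satisfies
\[
\int_0^\infty\beta(a)e^{-\mu a}\dd a=1.
\]
\end{assumption}

This assumption is in force throughout. We write $\|\cdot\|$ for the $L^1$ norm and put
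\[
r=\ln\alpha\in(0,2],\qquad F(x)=\alpha f(x)=xe^{r-x}.
\]
On $[0,\infty)$ the map $F$ is nonnegative, bounded and Lipschitz, and its fixed points are $0$ and $r$. As in \cite{MM}, solutions are defined along characteristics:
\begin{equation}\label{char}
u(t,a)=
\begin{cases}
e^{-\mu t}u_0(a-t), & a>t,\\
e^{-\mu a}b(t-a), & a<t,
\end{cases}
\qquad b(t)=F(B(t)).
\end{equation}
Here $B(t)=\int_0^\infty\beta(a)u(t,a)\dd a$ is the unique continuous nonnegative solution of the Volterra equation
\begin{equation}\label{volterra}
B(t)=e^{-\mu t}\int_t^\infty\beta(a)u_0(a-t)\dd a+\int_0^t\beta(a)e^{-\mu a}F(B(t-a))\dd a .
\end{equation}
The positive equilibrium is $\ub(a)=re^{-\mu a}$, for which $b\equiv B\equiv r$. Set
\[
a^\star=\sup\left\{a>0:\int_a^\infty\beta(s)e^{-\mu s}\dd s>0\right\}\in(0,\infty],
\]
\[
\widehat M_0=\left\{u_0\in L^1_+(0,\infty):\int_0^{a^\star}u_0(a)\dd a>0\right\}.
\]
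If $u_0\notin\widehat M_0$, the first term on the right of \eqref{volterra} vanishes, so $B\equiv0$ and the population dies out. The main theorem of \cite{MM} states that $\ub$ is globally asymptotically stable in $\widehat M_0$. We reprove it as Theorem \ref{main}, including the endpoint $\alpha=e^2$ and with no further condition on $\beta$ or $u_0$.

Ma and Magal follow the scheme of Magal, McCluskey and Webb \cite{MMW}. Their quadratic Lyapunov functional is not finite on all of $L^1_+$, so they apply it to complete orbits in an interior attractor. To get there they use a comparison principle, eventual positivity of births, asymptotic smoothness, uniform persistence and the attractor theory of \cite{MZ}.

The closest later work is that of Herrera and Trofimchuk \cite{HT}, who treat more general unimodal nonlinearities through the dynamics of the interval map $F$. (Our account of \cite{HT} rests on \cite{GH} and on the sequel \cite{HT2}, which applies the same technique to a forest model.) The last step of that technique is short: the range $[m,M]$ of an entire solution satisfies $[m,M]\subset F([m,M])$. In \cite{HT2} it is preceded by proofs of eventual positivity and uniform persistence, which are needed to obtain $m>0$. Stability then takes a further compactness argument.

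The simplification here comes from reversing the order of the steps. We first show that every solution converges, allowing the limit to be zero. We then only have to exclude \emph{convergence} to zero, which takes a few lines and needs no lower bound on the birth rate. Both steps use one balance identity, applied first to $|u-\ub|$ and then to $u$.

The ingredients are classical. The weight $\Gamma$ below is R.~A.~Fisher's reproductive value \cite{Fisher}, and Ma and Magal use weights of this kind to prove invariance and persistence. Our functional is, up to a constant factor, theirs with $|x-1|$ in place of $(x-1)^2$. It is the $L^1$ case of the general relative entropy of Michel, Mischler and Perthame \cite{MMP}; see also \cite{MPR}. Michel \cite{Michel} already used that method to prove global convergence in a nonlinear McKendrick model, under assumptions on the nonlinear term, and we claim no novelty for the functional or its decay. The scalar inequality in Lemma \ref{scalar} is attributed in \cite{MM} to M.~E.~Fisher and Goh \cite{FG}; we include a proof. Our contribution is to show that these tools and Barb\u{a}lat's lemma \cite{Barbalat} suffice for the whole theorem.

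Section \ref{sec2} contains the balance identity, Section \ref{sec3} the Lyapunov inequality, and Section \ref{sec4} the theorem. In Section \ref{sec5} we recover, as a consequence, the description of the attractor obtained in \cite{MM}.

\section{Reproductive value}\label{sec2}

Define
\[
\Gamma(a)=\int_0^\infty\beta(a+s)e^{-\mu s}\dd s=e^{\mu a}\int_a^\infty\beta(s)e^{-\mu s}\dd s .
\]
These two expressions and the normalization of $\beta$ give
\begin{equation}\label{Gamma}
\begin{gathered}
\Gamma(0)=1,\qquad 0\le\Gamma\le\|\beta\|_\infty/\mu,\\
\Gamma(a)\ge1-a\|\beta\|_\infty,\qquad \Gamma>0\ \text{ on }[0,a^\star).
\end{gathered}
\end{equation}

\begin{lemma}\label{balance}
Let $v_0\in L^1_+(0,\infty)$ and let $c:[0,\infty)\to[0,\infty)$ be continuous. Put $v(t,a)=e^{-\mu t}v_0(a-t)$ for $a>t$ and $v(t,a)=e^{-\mu a}c(t-a)$ for $a<t$. Then, for $t\ge0$,
\[
\int_0^\infty\Gamma(a)v(t,a)\dd a=\int_0^\infty\Gamma(a)v_0(a)\dd a+\int_0^t\left[c(s)-\int_0^\infty\beta(a)v(s,a)\dd a\right]\dd s .
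\]
\end{lemma}

\begin{proof}
By the definition of $\Gamma$,
\[
e^{-\mu t}\Gamma(a+t)=\Gamma(a)-\int_0^t\beta(a+s)e^{-\mu s}\dd s .
\]
Multiplying by $v_0(a)$, integrating in $a$ and using Fubini's theorem, we get
\[
\int_t^\infty\Gamma(a)v(t,a)\dd a=\int_0^\infty\Gamma(a)v_0(a)\dd a-\int_0^t\!\int_s^\infty\beta(a)v(s,a)\dd a\dd s .
\]
Likewise $e^{-\mu(t-\sigma)}\Gamma(t-\sigma)=1-\int_\sigma^t\beta(s-\sigma)e^{-\mu(s-\sigma)}\dd s$. Multiplying by $c(\sigma)$ and integrating over $\sigma\in(0,t)$, we get
\[
\int_0^t\Gamma(a)v(t,a)\dd a=\int_0^tc(s)\dd s-\int_0^t\!\int_0^s\beta(a)v(s,a)\dd a\dd s .
\]
The sum of the last two displays is the claim.
\end{proof}

\section{Lyapunov functional}\label{sec3}

For $\varphi\in L^1_+(0,\infty)$ and $x\ge0$, define
\[
V(\varphi)=\int_0^\infty\Gamma(a)\,|\varphi(a)-\ub(a)|\dd a,\qquad D(x)=|x-r|-|F(x)-r| .
\]
Since $\Gamma$ is bounded, $V$ is finite everywhere. The next lemma is the only place where $\alpha\le e^2$ is used.

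\begin{lemma}\label{scalar}
The function $D$ is nonnegative on $[0,\infty)$, and its only zeros are $0$ and $r$.
\end{lemma}

\begin{proof}
With $y=r-x$ we have $F(x)=xe^y$, so
\[
F(x)-x=x(e^y-1),\qquad 2r-x-F(x)=(e^y+1)\left(y-r\tanh\frac y2\right).
\]
The product of these identities is
\[
(x-r)^2-(F(x)-r)^2=x\,(e^{2y}-1)\left(y-r\tanh\frac y2\right).
\]
For $y\neq0$ we have $r|\tanh(y/2)|<|y|$, because $r\le2$. Hence the last two factors both have the sign of $y$. The product is therefore positive, except at $x=0$ and $x=r$, where it vanishes.
\end{proof}

\begin{proposition}[Lyapunov inequality]\label{lyap}
For every $u_0\in L^1_+(0,\infty)$ and $t\ge0$,
\begin{equation}\label{energy}
V(u(t,\cdot))+\int_0^tD(B(s))\dd s\le V(u_0).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{char}, the function $v=|u-\ub|$ has the form required in Lemma \ref{balance}, with $v_0=|u_0-\ub|$ and $c=|F(B)-r|$. Since $\int_0^\infty\beta\ub\dd a=r$, we have $\int_0^\infty\beta(a)v(s,a)\dd a\ge|B(s)-r|$. The bracket in Lemma \ref{balance} is therefore at most $-D(B(s))$.
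\end{proof}

\section{Global stability result}\label{sec4}

\begin{theorem}\label{main}
Under Assumption \ref{ass}, the equilibrium $\ub$ is globally asymptotically stable in $\widehat M_0$. More precisely:
\begin{itemize}
\item[{\rm(i)}] There is a constant $C$, depending only on $\mu$ and $\|\beta\|_\infty$, such that for every $u_0\in L^1_+(0,\infty)$,
\[
\|u(t,\cdot)-\ub\|\le C\|u_0-\ub\|,\qquad\forall t\ge0.
\]
\item[{\rm(ii)}] If $u_0\in\widehat M_0$, then $b(t)\to r$ and $\|u(t,\cdot)-\ub\|\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Proof of (i).} Put $N(t)=\|u(t,\cdot)-\ub\|$ and $\delta=1/(2\|\beta\|_\infty)$. By \eqref{Gamma}, $\Gamma\ge1/2$ on $[0,\delta]$. For $t\ge0$ and $0\le s\le\delta$, we split the integral at age $s$ and use \eqref{char} and \eqref{energy}:
\[
N(t+s)=\int_0^s|u(t+s,a)-\ub(a)|\dd a+e^{-\mu s}N(t)\le2V(u_0)+e^{-\mu s}N(t).
\]
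Any time is reached from $0$ by one step of length at most $\delta$, followed by steps of length $\delta$. Summing the resulting geometric series gives
\[
N(t)\le N(0)+\frac{2V(u_0)}{1-e^{-\mu\delta}}\le\left(1+\frac{2\|\beta\|_\infty}{\mu(1-e^{-\mu\delta})}\right)N(0).
\]

\smallskip
\noindent\textit{Proof of (ii), first part: every solution converges.} Each integral in \eqref{volterra} is, up to a reflection, the convolution of an $L^1$ function with an $L^\infty$ function. By continuity of translations in $L^1$, the function $B$ is therefore bounded and uniformly continuous on $[0,\infty)$. Thus $D(B(\cdot))$ is nonnegative and uniformly continuous, and it is integrable by \eqref{energy}. Hence $D(B(t))\to0$: otherwise it would exceed a fixed positive level on infinitely many disjoint intervals of a fixed length. (This is Barb\u{a}lat's lemma.)

Since $B$ is continuous, each point of $[\liminf B,\limsup B]$ is a limit point of $B(t)$ as $t\to\infty$, and so is a zero of $D$. By Lemma \ref{scalar}, $B(t)$ tends to a limit $\ell\in\{0,r\}$. Then $b(t)\to F(\ell)=\ell$, and \eqref{char} and dominated convergence give
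\[
\|u(t,\cdot)-\ell e^{-\mu\,\cdot}\|\le e^{-\mu t}\left(\|u_0\|+\frac\ell\mu\right)+\int_0^te^{-\mu a}|b(t-a)-\ell|\dd a\longrightarrow0 .
\]

\smallskip
\noindent\textit{Proof of (ii), second part: the limit is not zero.} Suppose that $\ell=0$. Then
\[
W(t)=\int_0^\infty\Gamma(a)u(t,a)\dd a
\]
is nonnegative and tends to $0$. Lemma \ref{balance} with $v=u$ shows that $W$ is of class $C^1$, with
\[
W'=F(B)-B=B\,(e^{r-B}-1).
\]
Let $T\ge0$ be the smallest time such that $B\le r/2$ on $[T,\infty)$. On this half-line $W$ is nonnegative, nondecreasing and tends to $0$, so it vanishes identically. In particular $W(T)=W'(T)=0$, and hence $B(T)=0$. If $T$ were positive, its minimality and the continuity of $B$ would give $B(T)=r/2$. So $T=0$ and $\int_0^\infty\Gamma u_0\dd a=0$. Since $\Gamma>0$ on $[0,a^\star)$, this contradicts $u_0\in\widehat M_0$.
\end{proof}

\begin{remark}
The proof applies to any bounded Lipschitz map $F:[0,\infty)\to[0,\infty)$ with fixed points $0$ and $r>0$ that satisfies the conclusion of Lemma \ref{scalar}. Indeed, that conclusion implies $F(x)>x$ on $(0,r)$, which is all that the last step uses. We do not recover the criteria of \cite{HT} for general unimodal maps, nor the separate results of \cite{MM} on persistence and Hopf bifurcation for $\alpha>e^2$.
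\end{remark}

\section{Global attractor}\label{sec5}

Solutions starting outside $\widehat M_0$ tend to zero, so by Theorem \ref{main} the set $\widehat M_0$ is exactly the basin of attraction of $\ub$. In particular it is positively invariant, and the semiflow is uniformly persistent in it. Ma and Magal obtain their theorem by identifying $\{\ub\}$ with the global attractor in $\widehat M_0$. In the sense of \cite{MZ}, this includes uniform attraction of a neighborhood. That uniformity also follows from \eqref{energy}.

\begin{corollary}
Every compact subset of $\widehat M_0$ has a neighborhood in $L^1_+(0,\infty)$ on which $\|u(t,\cdot)-\ub\|\to0$ uniformly in $u_0$. Thus $\{\ub\}$ is the global attractor in $\widehat M_0$.
\end{corollary}

\begin{proof}
Keep the notation $N(t)$, and suppose first that $N(0)<\eta:=r/(2C\|\beta\|_\infty)$. By Theorem \ref{main}(i), $|B(t)-r|\le\|\beta\|_\infty N(t)\le r/2$ for all $t$. Given $\varepsilon>0$, Lemma \ref{scalar} and the continuity of $D$ provide a constant $K_\varepsilon>0$ with
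\[
|F(x)-r|\le|x-r|\le\varepsilon+K_\varepsilon D(x)\qquad\text{for }|x-r|\le r/2 .
\]
By \eqref{char}, $N(t)=e^{-\mu t}N(0)+\int_0^te^{-\mu(t-s)}|b(s)-r|\dd s$. Integrating in time and using \eqref{energy}, we find
\[
\mu\int_0^tN(s)\dd s\le N(0)+\int_0^t|b(s)-r|\dd s\le N(0)+\varepsilon t+K_\varepsilon V(u_0).
\]
Theorem \ref{main}(i), applied from time $s$, gives $N(t)\le CN(s)$ for $s\le t$. Therefore
\[
N(t)\le\frac Ct\int_0^tN(s)\dd s\le\frac C\mu\left(\varepsilon+\frac{(1+K_\varepsilon\|\beta\|_\infty/\mu)\,\eta}{t}\right).
\]
As $\varepsilon$ is arbitrary, the convergence is uniform on the open ball of radius $\eta$ about $\ub$.

By Theorem \ref{main}(ii), the solution starting at any $u_0\in\widehat M_0$ lies in this ball at some time $t_0$. If $L$ is a Lipschitz constant for $F$, then \eqref{char} and Gronwall's inequality give, for any other solution $\widetilde u$,
\[
\|u(t_0,\cdot)-\widetilde u(t_0,\cdot)\|\le e^{L\|\beta\|_\infty t_0}\|u_0-\widetilde u_0\| .
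\]
So a whole neighborhood of $u_0$ is mapped into the ball at time $t_0$, and the convergence is uniform on that neighborhood. Finitely many such neighborhoods cover any compact subset of $\widehat M_0$.
\end{proof}

\end{document}
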